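# A short proof of type II blow-up for the critical wave equation on curved backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nahas and Shahshahani constructed solutions of $u_{tt}-\Delta_g u=u^5$ on rotationally symmetric three-manifolds that concentrate the ground state at the rate $t^{-1-\nu}$, for $\frac12<\nu\le1$. We give a short, self-contained proof that works for every $\nu>0$. A change of the two null coordinates makes the soliton stationary. One correction step and an elementary estimate for a time-independent operator then suffice.

## 1. Introduction

Let $(M,g)$ be a smooth Riemannian three-manifold. Suppose that, in polar coordinates on a neighbourhood $U$ of some point,
$$g=dr^2+f(r)^2g_{S^2}.$$
Smoothness at $r=0$ means that $f$ extends to a smooth odd function with $f'(0)=1$. We study
$$u_{tt}-\Delta_g u=u^5. \tag{1.1}$$
Write $W(r)=(1+r^2/3)^{-1/2}$ and $\mathcal E(v)=v_t^2+|\nabla v|^2+v^6$.

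**Theorem 1.** Let $\nu>0$, $\delta>0$ and $\lambda=t^{-1-\nu}$. There are $t_0>0$ and a continuous radial solution $u$ of (1.1) on $(0,t_0]\times M$, supported in a fixed compact subset of $U$, with the following properties.

- **(a)** $u=\lambda^{1/2}W(\lambda r)+\varepsilon$, where $\int_{r\le t}\mathcal E(\varepsilon)\,d\mathrm{vol}\lesssim t^\nu$.
- **(b)** $\int_{r>t}\mathcal E(u)\,d\mathrm{vol}\le\delta$ for $0<t\le t_0$.
- **(c)** $(u,u_t)\in C((0,t_0];H^\sigma\times H^{\sigma-1})$ for all $\sigma<1+\nu/2$. If $\nu=1$, this holds for $\sigma=2$.

### Previous results

On $\mathbb R^3$, such solutions were constructed by Krieger, Schlag and Tataru [KST] for $\nu>\frac12$, and by Krieger and Schlag [KS] for $\nu>0$. Nahas and Shahshahani [NS, Theorem 1.1] treated the curved case for analytic $f^2$ and $\frac12<\nu\le1$. They asked whether $\nu>1$ is possible [NS, Remark 1.3]. I know of no other proof in the curved case.

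These proofs first build approximate solutions of arbitrarily high order, by induction in algebras of expansions that are singular on the light cone. They then remove the error using the distorted Fourier transform, the transference operator and a transport parametrix, which [NS] imports from [KST]. Kadar [K] recently gave a different proof on $\mathbb R^3$ that also covers several solitons. It uses an approximate solution of infinite order, modulation, and weighted vector field estimates.

### Comparison with the statement in [NS]

Theorem 1 contains the theorem of [NS] once two misprints there are corrected.

First, the amplitude of the soliton is printed as $\lambda$. It should be $\lambda^{1/2}$, as in [NS, Theorem 2.1].

Second, the regularity is printed as $H^{1+\nu}$. The proof in [NS] gives $H^{1+2a}$ with $a<\nu/4$ (see Lemma 3.3 there), which is the range in (c). We settle the printed exponent as well. It is attained for $\nu=1$, by (c). For $\frac12<\nu<1$ it is impossible, already on $\mathbb R^3$. This is proved in the appendix, which the proof of Theorem 1 does not use.

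### What is new

The main contribution is the proof, which has three steps.

1. We reparametrize $t+r$ and $t-r$. This preserves the one-dimensional wave operator up to a factor and makes the soliton stationary. No dilation term $R\partial_R$ appears, so no transference operator is needed.
2. The inverse of the resulting linear operator loses only $3/2$ powers of the new time. One correction to the soliton is therefore enough for a contraction argument in a narrow cone around the axis.
3. We continue the solution outwards, using $r$ as the evolution variable. This is a small-data problem and needs no expansion at the light cone.

The argument also removes the analyticity assumption and both restrictions on $\nu$, which answers the question in [NS]. It uses only textbook tools: the one-dimensional wave equation, basic Sobolev and Hardy inequalities, the spectral theorem and Sturm oscillation.

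Several ideas have precedents. Our time variable agrees on the axis with that of [KST], and combining elliptic correctors with linear waves having data on the axis also comes from [KST]. Kadar [K] lets the scale depend on an asymptotically null coordinate and uses the free waves $(t\pm r)^{(1+\nu)/2}$. Killip and Visan [KV] used conformal maps of $\mathbb R^{1+1}$ to flatten blow-up curves. Exchanging the roles of $t$ and $r$ is classical.

### Notation

Put
$$\alpha=\tfrac{1+\nu}2,\qquad p=\tfrac\alpha\nu,\qquad \gamma=\min(\nu,1),\qquad s=1+\tfrac{\nu+\gamma}2,$$
and fix an integer $n\ge s+4$. Let $V=5W^4$ and $Q(y)=yW(y)$. Then $Q'=W^3$, $Q''=-yW^5$, and $Q\to\sqrt3$ at $+\infty$.

With $w=fu$ and the smooth even function $q=f''/f$, equation (1.1) for radial $u$ becomes
$$\Box w:=w_{tt}-w_{rr}=N(w):=f^{-4}w^5-qw, \tag{1.2}$$
where $w$ is odd in $r$. We will use the free wave
$$A_0=\tfrac12\big([t+r]^\alpha+[t-r]^\alpha\big),\qquad [x]^\alpha=\operatorname{sgn}(x)|x|^\alpha .$$

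## 2. The approximate solution

### Coordinates

For $|r|<t$ define $(\tau,y)$ by
$$\tau+y=\nu^{-1}(t-r)^{-\nu},\qquad \tau-y=\nu^{-1}(t+r)^{-\nu}.$$
Then $\partial_\tau^2-\partial_y^2=J\,\Box$ with $J=(t^2-r^2)^{1+\nu}$. So (1.2) reads
$$Pw=Jf^{-4}w^5,\qquad P=\partial_\tau^2-\partial_y^2+Jq. \tag{2.1}$$

We work in $\Sigma=\{\tau\ge T,\ |y|\le\tau/2\}$, where $T$ is large and is increased when needed. For a smooth function $a$ on $\Sigma$ we write

- $a\in S^m$ if $|\partial_\tau^j\partial_y^l a|\lesssim\tau^{m-j-l}$ for all $j,l$;
- $a=\mathcal O(\tau^m)$ if $|\partial_\tau^j\partial_y^l a|\lesssim\tau^{m-j}$ for all $j,l$.

Parity refers to $y$. By Taylor's formula, if $a\in S^m$ vanishes to order $j$ on the axis $y=0$, then $a\in y^jS^{m-j}$.

The functions $t$ and $r$ are homogeneous of degree $-1/\nu$ in $(\tau,y)$, with $t$ even and $r$ odd. In $\Sigma$ we have $t\simeq\tau^{-1/\nu}$ and $\lambda r/y\simeq1$, and $\lambda r/y=1$ on the axis. Also $A_0\in S^{-p}$ and $Jq\in S^{-2-2/\nu}$, and both are even.

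**Lemma 2.** Given $a\in S^m$, let $\hat a$ solve $P\hat a=0$ with the same value and $y$-derivative as $a$ on the axis. Then $\hat a\in S^m$, and $\hat a$ is even or odd if $a$ is. If $Pa\in S^{m'-2}$, then $\hat a-a\in S^{m'}$.

*Proof.* Regard $y$ as time. The difference $b=\hat a-a$ solves $Pb=-Pa$ with zero data. The characteristic triangle joining a point $(\tau_0,y_0)\in\Sigma$ to the axis lies in $\{|y|\le\tau/2,\ \tau_0/2\le\tau\le3\tau_0/2\}$.

Rescale this triangle by $1/\tau_0$. The potential $\tau_0^2Jq$ and the source $\tau_0^{2-m'}Pa$ are then bounded with all derivatives, uniformly in $\tau_0$. By d'Alembert's formula and Gronwall's inequality, so is $\tau_0^{-m'}b$. One may always take $m'=m$. Parity follows from uniqueness. ∎

### The leading term

Let $A=\widehat{A_0}$. Since $PA_0=JqA_0$, we have
$$A-A_0\in S^{-p-2/\nu},\qquad A\simeq\tau^{-p}. \tag{2.2}$$
The even function $k=J(Ay/f)^4\in S^0$ equals $1$ on the axis, so $k-1\in y^2S^{-2}$. Equation (2.1) takes the form
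$$Pw=kAy\Big(\frac{w}{Ay}\Big)^5 .$$
The error of $w=AQ$ is
$$P(AQ)-kAyW^5=-2A_yW^3-(k-1)AyW^5=-b_1\psi_1-b_2\psi_2,$$
where
$$b_1=2A_y,\qquad \psi_1=W^3,\qquad b_2=(k-1)A/y,\qquad \psi_2=y^2W^5 .$$
Both $b_i$ are odd and belong to $S^{-p-1}$.

### The correction

Let $L=-\partial_y^2-V$. Let $Z_i$ be the odd solution of $LZ_i=y\psi_i$ with $Z_i'(0)=0$, and put $\Theta_i=Z_i/y$. For $y>0$,
$$|\Theta_i(y)|\le\int_0^y x\big(V|\Theta_i|+\psi_i\big)\,dx .$$
Since $xV$ and $x\psi_i$ are integrable, Gronwall's inequality shows that $\Theta_i$ is bounded. The equation then shows that $Z_i''$ and all its derivatives are $O(\langle y\rangle^{-2})$. As $(y^2\Theta_i')'=yZ_i''$, the function $y^2\Theta_i'$ grows at most logarithmically. In particular
$$\Theta_i=\mathcal O(1),\qquad y^2\Theta_i'=\mathcal O(\tau^{1/4}). \tag{2.3}$$

Set $B_i=\widehat{b_i}$. Our approximate solution is the odd function
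$$w_0=AQ+B_1\Theta_1+B_2\Theta_2=:Ay\,(W+\theta),\qquad \theta=\mathcal O(\tau^{-2}).$$

**Lemma 3.** The error $R=Pw_0-kAy(W+\theta)^5$ is $\mathcal O(\tau^{-p-15/4})$.

*Proof.* Since $PB_i=0$ and $-\Theta_i''=\frac2y\Theta_i'+V\Theta_i+\psi_i$, we have
$$P(B_i\Theta_i)=B_i(\psi_i+V\Theta_i)-2(\partial_yB_i-B_i/y)\Theta_i' .$$
Therefore
$$\begin{aligned}
R={}&\sum_i(B_i-b_i)\psi_i-2\sum_i(\partial_yB_i-B_i/y)\Theta_i'\\
&-Ay(k-1)V\theta-kAy\big[(W+\theta)^5-W^5-V\theta\big].
\end{aligned}$$
The function $B_i-b_i$ is odd and has zero data on the axis, so it lies in $y^3S^{-p-4}$. Since $y^3\psi_i=\mathcal O(1)$, the first sum is $\mathcal O(\tau^{-p-4})$.

The function $\partial_yB_i-B_i/y$ is even and vanishes on the axis, so it lies in $y^2S^{-p-4}$. By (2.3), the second sum is $\mathcal O(\tau^{-p-15/4})$.

The last two terms are $\mathcal O(\tau^{-p-4})$, because $y^3V$, $yW$ and $y\theta$ are $\mathcal O(1)$. ∎

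## 3. The linear estimate

We consider $L$ on odd functions in $L^2(\mathbb R)$. Scaling of $W$ gives the solution
$$\phi=y(1-y^2/3)W^3$$
of $L\phi=0$. It satisfies $\phi'(0)=1$, $\phi(+\infty)=-\sqrt3$ and $\phi'=O(\langle y\rangle^{-3})$.

The essential spectrum of $L$ is $[0,\infty)$. By Sturm's oscillation theorem, the number of negative eigenvalues equals the number of positive zeros of $\phi$. So there is exactly one, $-\kappa^2$. Let $\Pi_-$ be its eigenprojection and let $\Pi_+=1-\Pi_-$.

**Lemma 4.** For odd $h\in H^2(\mathbb R)$ and $\ell\ge1$,
$$\|h\|_\infty+\|h'\|_2\lesssim \ell^{-1/2}\|h\|_2+\ell^{1/2}D,\qquad D:=\|Lh\|_2+|\langle Lh,h\rangle|^{1/2}.$$

*Proof.* Work on $y\ge0$ and write $h=a\phi+v$ with $a=h'(0)$. Then $v(0)=v'(0)=0$ and $Lv=Lh$. Gronwall's inequality gives $\sup_{[0,20]}|v|\lesssim\|Lh\|_2$. Since $L\phi=0$, integration by parts gives
$$\int_0^\infty(v'^2-Vv^2)=\int_0^\infty(h'^2-Vh^2)\le D^2 .$$
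For $y\ge20$ we have $V\le45y^{-4}\le\frac1{8y^2}$. Hardy's inequality therefore gives $\int_{20}^\infty Vv^2\le\frac12\|v'\|_2^2$. Hence $\|v'\|_2\lesssim D$ and $|v(y)|\lesssim y^{1/2}D$.

Taking the $L^2(0,\ell)$ norm of $a\phi=h-v$, we obtain
$$|a|\lesssim\ell^{-1/2}\|h\|_2+\ell^{1/2}D .$$
Finally $\|h'\|_2\lesssim|a|+D$, and
$$|h(y)|\le\ell^{-1/2}\|h\|_2+\int_y^{y+\ell}|h'|\lesssim\ell^{-1/2}\|h\|_2+|a|+\ell^{1/2}D. \qquad ∎$$

Let $X$ be the Banach space of odd functions with norm $\|h\|_X=\|h\|_\infty+\|h'\|_{H^n}$. The formula $h(y)/y=\int_0^1h'(xy)\,dx$ and the Leibniz rule give
$$\|h/y\|_{H^n}\lesssim\|h\|_X,\qquad \|ah\|_{H^n}\lesssim\|a\|_{H^n}\|h\|_X. \tag{3.1}$$
For a Banach space $E$ and $h\in C^n([1,\infty);E)$, put
$$\|h\|_{E,m}=\max_{j\le n}\ \sup_{\tau\ge1}\ \tau^{m+j}\|\partial_\tau^jh(\tau)\|_E .$$

**Proposition 5.** Let $m>2$. There is a linear operator $\mathcal T$, defined on odd $F$ that vanish for $\tau\le2$, such that
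$$(\partial_\tau^2+L)\mathcal TF=F,\qquad \|\mathcal TF\|_{X,m-3/2}\lesssim\|F\|_{H^n,m}.$$

*Proof.* Extend $F$ by zero to $\tau<1$ and set
$$\mathcal TF(\tau)=\int_0^\infty\frac{\sin(\ell\sqrt L)}{\sqrt L}\,\Pi_+F(\tau+\ell)\,d\ell-\frac1{2\kappa}\int_{\mathbb R}e^{-\kappa|\ell|}\,\Pi_-F(\tau+\ell)\,d\ell .$$
This solves the equation, and $\mathcal T$ commutes with $\partial_\tau$. The second integral loses no power of $\tau$, since $\Pi_-$ maps $H^n$ to $X$.

For the first, let $h=L^{-1/2}\sin(\ell\sqrt L)\Pi_+F_0$ with $F_0\in H^n$ odd. The spectral theorem and the equivalence $\|\cdot\|_{H^j}\simeq\|(L+6)^{j/2}\cdot\|_2$ give
$$\|h\|_2\le\ell\|F_0\|_2,\qquad 0\le\langle Lh,h\rangle\le\|F_0\|_2^2,\qquad \|Lh\|_{H^{n-1}}\lesssim\|F_0\|_{H^n}.$$
Apply Lemma 4 with parameter $1+\ell$, and use $h''=-Vh-Lh$ for the higher derivatives. This yields
$$\|h\|_X\lesssim(1+\ell)^{1/2}\|F_0\|_{H^n}.$$
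The estimate follows because $\int_0^\infty(1+\ell)^{1/2}(\tau+\ell)^{-m-j}\,d\ell\lesssim\tau^{3/2-m-j}$. ∎

## 4. An exact solution in a narrow cone

The function $w_0+h$ solves (2.1) if and only if
$$(\partial_\tau^2+L)h=F(h):=-R+\sum_{j=1}^5V_j\,h\,(h/y)^{j-1},$$
where
$$\begin{aligned}
V_1&=5k(W+\theta)^4-V-Jq=W\,\mathcal O(\tau^{-2})+\mathcal O(\tau^{-2-2/\nu}),\\
V_j&=\tbinom5j kA^{1-j}(W+\theta)^{5-j}=\mathcal O(\tau^{(j-1)p})\qquad(j\ge2).
\end{aligned}$$
Let $\chi=\chi_1(y/\tau)\chi_2(\tau/T)$ be a smooth even cutoff, supported in $\Sigma$ and equal to $1$ on $\{|y|\le\tau/4,\ \tau\ge2T\}$. We solve
$$h=\mathcal T(\chi F(h))$$
in the norm $\|h\|_{X,p+7/4}$, using Proposition 5 with $m=p+\frac{13}4$.

The support of $\chi$ in $y$ has length at most $\tau$. For $h$ in a fixed ball, Lemma 3 and (3.1) give, uniformly in $T$,
$$\begin{aligned}
\|\chi R\|_{H^n}&\lesssim\tau^{-m},\\
\|\chi V_1h\|_{H^n}&\lesssim(\tau^{-1/2}+\tau^{-2/\nu})\,\tau^{-m},\\
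\|\chi V_jh(h/y)^{j-1}\|_{H^n}&\lesssim\tau^{-p-7j/4}\le\tau^{-1/4}\,\tau^{-m}\qquad(j\ge2).
\end{aligned}$$
Each $\tau$-derivative, up to order $n$, gains a factor $\tau^{-1}$. The last two bounds are multilinear in $h$, so they also apply to differences.

Thus $h\mapsto\mathcal T(\chi F(h))$ sends $0$ to an element of norm $O(1)$. On any fixed ball it has Lipschitz constant $O(T^{-1/4}+T^{-2/\nu})$. For large $T$ it has a fixed point $h$.

We obtain an odd $C^n$ solution
$$w^{\rm in}=w_0+h$$
of (1.2) for $|r|\le2ct$ and small $t>0$, where $c\in(0,\frac12)$ is a constant. We need two estimates for it.

**The remainder near the axis.** The functions $a_1=\lambda^{-1/2}Ay/f$ and $a_2=\lambda r/y$ are comparable to $1$ and belong to $1+y^2S^{-2}$. For $u=w^{\rm in}/f$,
$$\lambda^{-1/2}\varepsilon=\big(a_1W(y)-W(a_2y)\big)+a_1\theta+\frac{a_1h}{Ay}.$$
Each of the three terms is $O(\tau^{-1})$ and has $(\tau,y)$-gradient $O(\tau^{-1}\langle y\rangle^{-1})$. Moreover $\lambda^{1/2}/\tau\simeq t^{\alpha-1}$, $y\simeq\lambda r$, and passing to $(t,r)$-derivatives costs a factor $\lambda$. Hence $|\varepsilon|+r|\nabla_{t,r}\varepsilon|\lesssim t^{\alpha-1}$, and so
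$$\int_{r\le ct}\mathcal E(\varepsilon)\,d\mathrm{vol}\lesssim t^{2\alpha-1}=t^\nu. \tag{4.1}$$

**Closeness to the free wave.** Let $d=w^{\rm in}-\sqrt3A_0$. We claim that
$$|\nabla_{t,r}^jd|\lesssim t^{\alpha+\gamma-j}\qquad\text{for } ct\le r\le2ct,\quad j\le n-1. \tag{4.2}$$
In this sector $y\simeq\tau$, and
$$d=\sqrt3(A-A_0)+A(Q-\sqrt3)+Ay\theta+h .$$
By (2.2), $|\partial_\tau^jd|\lesssim\tau^{-p-\gamma/\nu-j}$ for $j\le n$. The equation
$$d_{yy}=d_{\tau\tau}+Jq\,w^{\rm in}-k(Ay)^{-4}(w^{\rm in})^5$$
gives the corresponding bounds for $d_{yy}$, with a further factor $\tau^{-2}$. Interpolation on $y$-intervals of length $\simeq\tau$ gives them for $d_y$, with a factor $\tau^{-1}$. Differentiating the equation in $y$ and inducting gives
$$|\nabla_{\tau,y}^jd|\lesssim\tau^{-p-\gamma/\nu-j}\qquad(j\le n-1).$$
Since the change of coordinates is homogeneous, this is (4.2).

## 5. Continuation outwards

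### Solving in the $r$ direction

Extend $w^{\rm in}$ and $d$ to $t<0$ as odd functions of $t$. This preserves (1.2), and $A_0$ is already odd in $t$. Let $\zeta$ be a smooth function of $r/|t|$, equal to $1$ for $r\le c|t|$ and to $0$ for $r\ge2c|t|$.

For $0<r\le r_0$ and $|t|\le2r_0/c$, with $r_0$ small, we seek
$$w=\bar w+z,\qquad \bar w=\sqrt3A_0+\zeta d,$$
with $z$ supported in $\Omega=\{r\ge c|t|\}$. The equation for $z$ is
$$\Box z=\mathcal G(z):=N(\bar w+z)-\Box(\zeta d).$$
Outside $\Omega$ we have $\bar w=w^{\rm in}$, so $\mathcal G(z)$ vanishes there. Extend it by zero to all $t$. We solve
$$z(t,r)=-\frac12\int_0^r\int_{t-(r-\rho)}^{t+(r-\rho)}\mathcal G(z)(t',\rho)\,dt'\,d\rho. \tag{5.1}$$
Since $c<1$, the right side is again supported in $\Omega$.

Let $|z|_\sigma(r)$ be the $H^\sigma(-2/c,2/c)$ norm of $x\mapsto z(rx,r)$. For functions supported in $\Omega$ and $\sigma\ge0$, it is comparable to $r^{\sigma-1/2}\|z(\cdot,r)\|_{\dot H^\sigma(\mathbb R)}$.

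Suppose that a source $\mathcal G$ supported in $\Omega$ satisfies $|\mathcal G|_{s-1}(r)\le r^{\alpha+\gamma-2}$. Since $s=\alpha+\frac{1+\gamma}2$, this gives $\|\mathcal G(\cdot,r)\|_{\dot H^{s-1}}\lesssim r^{\gamma/2-1}$. The energy inequality, with $r$ as time, then bounds the integral $z$ in (5.1) by
$$|z|_s+r|z_r|_{s-1}\lesssim r^{s-1/2}\int_0^r\rho^{\gamma/2-1}\,d\rho\lesssim r^{\alpha+\gamma}. \tag{5.2}$$
We therefore use the norm $\|z\|=\sup_{r\le r_0}r^{-\alpha-\gamma}|z|_s(r)$.

By (4.2), $|\Box(\zeta d)|_{s-1}\lesssim r^{\alpha+\gamma-2}$. Put $\sigma_0=\max(1,s-1)$. Then $H^{\sigma_0}$ is an algebra. Also $\sigma_0<\alpha+\frac12$, so $[x]^\alpha\in H^{\sigma_0}_{\rm loc}$ and $|\bar w|_{\sigma_0}\lesssim r^\alpha$. Using $4\alpha-4=2\nu-2$, we find for $\|z\|,\|z'\|\le r_0^{-\gamma}$ that
$$\begin{aligned}
|N(\bar w+z)|_{\sigma_0}&\lesssim r^{\alpha+2\gamma-2},\\
|N(\bar w+z)-N(\bar w+z')|_{\sigma_0}&\lesssim r^{\alpha+3\gamma-2}\|z-z'\|.
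\end{aligned}$$
By (5.2), the right side of (5.1) has norm $O(1)$ and Lipschitz constant $O(r_0^{2\gamma})$ on this ball. For small $r_0$ it has a fixed point. The resulting $w$ is continuous, solves (1.2), and equals $w^{\rm in}$ for $r\le c|t|$.

### Energy on time slices

Let $0\le ct\le b\le r_0$. In $\Omega$ we have $|w|\lesssim r^\alpha$. The formula for $A_0$ and (4.2) give $\|\nabla_{t,r}\bar w(t)\|_{L^2(ct,b)}\lesssim b^{\nu/2}$. By (5.1),
$$(z_r\pm z_t)(t,r)=-\int_0^r\mathcal G(z)\big(t\pm(r-\rho),\rho\big)\,d\rho .$$
Minkowski's inequality bounds the $L^2(0,b)$ norm of this function of $r$ by
$$\int_0^b\|\mathcal G(z)(\cdot,\rho)\|_2\,d\rho\lesssim b^{\nu/2+\gamma}.$$
Hence
$$\int_{ct}^b\Big(w_t^2+w_r^2+\frac{w^2}{r^2}+\frac{w^6}{r^4}\Big)dr\lesssim b^\nu. \tag{5.3}$$
The left side controls $\int_{ct\le r\le b}\mathcal E(w/f)\,d\mathrm{vol}$.

### Regularity on time slices

We work locally in $r>0$. By (5.2), $z$ lies in $L^\infty_{\rm loc}\cap H^1_{\rm loc}$ as a function of $(t,r)$.

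Suppose $z\in H^m_{\rm loc}$ with $1\le m\le s$, and let $\varphi$ be a test function. Since $H^{m-1}\cap L^\infty$ is an algebra, $\Box(\varphi z)\in H^{m-1}(\mathbb R^2)$. Also $\varphi z\in L^2_rH^s_t$ by (5.2). The symbol of $\Box$ is elliptic where the $r$-frequency is at least twice the $t$-frequency. Splitting frequency space accordingly gives $\varphi z\in H^{\min(m+1,s)}$.

After finitely many steps, $z\in H^s_{\rm loc}$ and $\Box(\varphi z)\in L^2_tH^{s-1}_r$. The usual energy inequality then gives
$$(z,z_t)\in C_t\big(H^s_{\rm loc}\times H^{s-1}_{\rm loc}\big). \tag{5.4}$$

### Proof of Theorem 1

Fix a small $b<r_0/5$ such that $\{r\le5b\}$ is a compact subset of $U$. Take $\varphi\in C_c^\infty(1,4)$ with $\varphi=1$ on $[2,3]$. By (5.4), the data $\varphi(r/b)\,(w,w_t)|_{t=0}$ belong to $H^s\times H^{s-1}$.

The coefficients of (1.2) are smooth near the support of these data. Picard iteration therefore gives a solution $\tilde w$, continuous in $H^s\times H^{s-1}$ on some interval $[0,t_0]$. Take $t_0\ll b$. By finite speed of propagation, $\tilde w$ is supported in $b/2\le r\le5b$ and equals $w$ near $r=5b/2$. Define
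$$u=\begin{cases}w/f,& r\le5b/2,\\ \tilde w/f,& r\ge5b/2,\end{cases}$$
and extend it by zero to $M$. Near $r=0$ the function $u=w^{\rm in}/f$ is $C^{n-1}$. So $u$ solves (1.1) on $(0,t_0]\times M$.

**(a)** The region $r\le ct$ is covered by (4.1). On $ct\le r\le t$, the energy of $u$ is $O(t^\nu)$ by (5.3). The same holds for $\lambda^{1/2}W(\lambda r)$, which is $O(t^{\alpha-1})$ there and has gradient $O(t^{\alpha-2})$.

**(b)** By (5.3), the region $t<r\le5b/2$ contributes $O(b^\nu)$. At $t=0$, (5.3) also gives $\int\mathcal E(\tilde w/f)\,d\mathrm{vol}\lesssim b^\nu$. This persists by continuity if $t_0$ is small. The constants do not depend on $b$, so we choose first $b$ and then $t_0$ small.

**(c)** By (5.4), all terms are continuous in $H^s\times H^{s-1}$, except possibly the explicit term $[t-r]^\alpha$ in $A_0$. That term has regularity $H^\sigma$ for all $\sigma<\alpha+\frac12=1+\frac\nu2$. If $\nu=1$ it is smooth, and $s=2$. ∎

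## Appendix. The exponent $1+\nu$ is impossible for $\frac12<\nu<1$

This appendix only justifies our correction of the exponent printed in [NS]. The argument uses the virial identity, which Shen [S] used to exclude blow-up without radiation.

**Proposition A.** Let $M=\mathbb R^3$ and $\frac12<\nu<1$. No radial solution $u=\lambda^{1/2}W(\lambda r)+\varepsilon$ with $\int_{r\le t}\mathcal E(\varepsilon)\,dx\to0$ satisfies $(u,u_t)\in C((0,t_0];H^{1+\nu}\times H^\nu)$.

*Proof.* Suppose there is one. A radial $u$ lies in $H^\sigma(\mathbb R^3)$ exactly when the odd function $w=ru$ lies in $H^\sigma(\mathbb R)$. Since $\nu>\frac12$, it follows that $w$ is $C^1$ for $t>0$. The identities below hold for $C^1$ solutions, by mollification.

Note that $\frac34<\alpha<1$. Put
$$\xi=t-r,\quad \eta=t+r,\quad \mu=\eta^{2\alpha},\quad D=w_t-w_r,\quad G(\eta)=w|_{\xi=0}.$$
Along rays $\eta=\text{const}$ we have $dw/dr=-D$ and $d(w_t+w_r)/dr=-w^5/r^4$. Along rays $\xi=\text{const}$ we have $dD/dr=w^5/r^4$.

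**Step 1: pointwise bounds.** The radial Sobolev inequality gives
$$w=t^\alpha Q(\lambda r)+o(1)\,r^{1/2}\qquad(r\le t,\ t\to0). \tag{A.1}$$
Fix a small $\epsilon_0>0$. For small $\eta_1$, in the region $\mathcal R=\{\mu\le r\le\eta/2,\ \eta\le\eta_1\}$ we then have
$$|w|\lesssim r^{1/2},\qquad |w|^5r^{-4}\lesssim(\mu^{1/2}+\epsilon_0|w|)\,r^{-2}.$$
Let $\omega_\beta=\mu^{1/2-\beta}r^\beta$ for $\beta=\frac1{10},\frac12$. The integral of $\omega_\beta/r^2$ outwards along $\xi=\text{const}$ is $O(\omega_\beta/r)$. The integral of $\omega_\beta/r$ inwards along $\eta=\text{const}$ is $O(\omega_\beta)$.

Integrate the equation for $D$ from $\eta=\eta_1$, where $D$ is bounded, and then the equation for $w$ from $r=\mu$. This shows that a bound $|w|\le a\,\omega_{1/10}+a'\omega_{1/2}$ in $\mathcal R$ implies the same bound with coefficients $(C+a/2,\ a'/2)$. Iteration gives $|w|\lesssim\omega_{1/10}$. Integrating once more, we obtain in $\mathcal R$
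$$|w|\lesssim\mu^{1/2},\qquad |D|+|w_t-G'(\eta)|\lesssim1+\mu^2r^{-5/2}. \tag{A.2}$$

Hence $G=w|_{r=K\mu}+O(\eta+K^{-3/2}\mu^{1/2})$ for each $K\ge1$. With (A.1) this gives $G^2=(3+o(1))\mu$.

The energy $\int_0^t\big(\frac12w_t^2+\frac12w_r^2-\frac{w^6}{6r^4}\big)dr$ is bounded. Its derivative is $2G'(2t)^2-O(t^{6\alpha-4})$. Thus $\|G'\|_{L^2(0,b)}\to0$ as $b\to0$.

**Step 2: a weighted flux.** Define, along $\eta=\text{const}$,
$$I(\eta)=\int_0^{\eta/2}\Big(\frac r2D^2+\frac{w^6}{6r^3}\Big)dr .$$
By (A.2), the part $r\ge K\mu$ is $O(\eta^2+K^{-2}\mu)$. On $r\le K\mu$, average in $\eta$ and use $d\eta\,dr=dt\,dr$. The hypothesis on $\varepsilon$ and Hardy's inequality then allow us to replace $w$ by $t^\alpha Q(\lambda r)$. Letting $b\to0$ and then $K\to\infty$ gives
$$\frac1b\int_b^{2b}\frac I\mu\,d\eta\longrightarrow\int_0^\infty\Big(\frac r2Q'^2+\frac{Q^6}{6r^3}\Big)dr=\frac12\int_0^\infty rW^4\,dr=\frac34. \tag{A.3}$$

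**Step 3: the virial identity.** We have
$$\partial_t\Big[w_t\Big(rw_r-\frac w2\Big)\Big]-\partial_r\Big[\frac r2(w_t^2+w_r^2)-\frac{ww_r}2+\frac{w^6}{6r^3}\Big]=-w_t^2 .$$
Integration along $\eta=\text{const}$ gives
$$\Big(I-\frac{G^2}2\Big)'=\int_0^{\eta/2}(w_t^2-G'^2)\,dr-\frac{2G^6}{3\eta^3}.$$
Fix $K\ge1$ and let $b\to0$. Put
$$\bar\mu=b^{2\alpha},\qquad v=w_t-G'(\eta),\qquad \Delta=\{K\bar\mu\le r\le\eta/2,\ \eta\le b\}.$$
Integrate over $0<\eta<b$, using $I\ge0$ and $G(0+)=0$ at the lower end. The region $r<K\bar\mu$ contributes at least $-K\bar\mu\|G'\|_{L^2(0,b)}^2$. So
$$I(b)\ge\tfrac32\bar\mu-o(\bar\mu)+\iint_\Delta(v^2+2G'v)\,dr\,d\eta. \tag{A.4}$$

**Step 4: the cross term.** Since $\Box v=5u^4w_t$, in the variables $(\xi,\eta)$ we have
$$v(\xi,\eta)=v(\xi,b)+\big[v(0,\eta)-v(0,b)\big]-\frac54\int_0^\xi\!\int_\eta^bu^4w_t\,d\eta'\,d\xi' .$$
We estimate the contribution of each term to $\iint_\Delta G'v$.

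For the first term, integrate $G'$ in $\eta$ at fixed $\xi$, and then use (A.2). The result is
$$O(b\bar\mu^{1/2}+K^{-3/2}\bar\mu)=o(\bar\mu)+O(K^{-3/2}\bar\mu).$$

On $\xi=0$ we have $v=D/2$. So the second term is $O(b^{5\alpha-3})$, and it contributes $O(b^{5\alpha-3/2})=o(\bar\mu)$.

In the third term, $u^4\lesssim\bar\mu^2\rho^{-4}$ on the slice $\Delta_\rho=\Delta\cap\{r=\rho\}$. The rectangle of integration meets this slice only when $\rho\ge r$, and then within $\eta\le\eta'\le\eta+2\rho$. By Young's inequality, the $L^2(\Delta_r)$ norm of the third term is at most
$$C\bar\mu^2\int_r^{b/2}\rho^{-3}\|w_t\|_{L^2(\Delta_\rho)}\,d\rho .$$
Write $w_t=G'+v$ and integrate over $r\ge K\bar\mu$. The contribution of this term is at most
$$C\|G'\|_{L^2(0,b)}\Big(\bar\mu\|G'\|_{L^2(0,b)}+\bar\mu^{1/2}\|v\|_{L^2(\Delta)}\Big)\le\tfrac12\|v\|_{L^2(\Delta)}^2+o(\bar\mu).$$

Inserting these bounds in (A.4) gives $\liminf_{\eta\to0}I/\mu\ge\frac32-CK^{-3/2}$, with $C$ independent of $K$. For large $K$ this contradicts (A.3). ∎
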